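\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Greedy spatial matching:\\ Competitive ratios and power laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Customers arrive one by one at uniform positions in a $d$-dimensional cube or torus, and each takes the nearest of $n$ uniformly placed servers that is still free. We find the order of the expected total distance in every dimension. The greedy rule is within a constant factor of the optimal matching if $d\ne2$, and loses a factor of order $\sqrt{\log n}$ if $d=2$. On the torus, the rescaled edge lengths converge to a power law with tail exponent $d/2$, and for $d\ge3$ the total distance obeys a law of large numbers. We also prove a tail bound of order $r^{-d/2}$ for the stable matching of two Poisson processes and for the stable marriage of Poisson and Lebesgue, which identifies their critical moment in the plane. The main tools are a rescaled Poisson picture and the fact that the effect of an additional server travels as a martingale.
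\end{abstract}

\section{Introduction}

When requests appear over time and must be assigned at once to resources spread out in space, the simplest policy is to use the nearest available resource. In the worst case this \emph{greedy rule} is very poor: with $n$ servers its cost can exceed the optimum by a factor exponential in $n$, see Kalyanasundaram and Pruhs~\cite{KP}. It is natural to ask whether the rule is close to optimal when all positions are independent and uniform. The difficulty is that the free servers do not remain uniform. A server next to an empty region is more likely to be taken, so empty regions grow, and late customers travel far.

Tsai, Tang and Chen~\cite{TTC} bounded the average competitive ratio in a disc by $O(\sqrt n)$. On the line, Akbarpour et al.~\cite{AALS} analyzed the rule with a surplus of servers, and Balkanski, Faenza and P\'erivier~\cite{BFP} proved that its competitive ratio is bounded. The latter two papers rely on the order of the line. In higher dimensions the optimal order of the cost is attained by other online rules, such as the hierarchical rule of Kanoria~\cite{Kan} for $d\ge3$ and the gravitational rule of Holden, Peres and Zhai~\cite{HPZ} on the two-dimensional sphere. For the greedy rule itself the order has, to our knowledge, remained open in every dimension $d\ge2$.

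A related problem concerns the rule that matches the closest pairs first, and so produces the \emph{stable} matching. For two Poisson processes, Holroyd, Pemantle, Peres and Schramm~\cite{HPPS} bounded the tail of the matching distance by a power $r^{-s}$ with $s<1$, where $s\approx0.496$ in the plane, and asked for the correct power. For the stable allocation of Lebesgue measure to a Poisson process, Hoffman, Holroyd and Peres~\cite{HHP1,HHP2} obtained a finite moment of order $1/18$ on the line, and left open whether a quantitative upper bound can be given for $d\ge2$.

In this paper we solve the first problem in all dimensions. The competitive ratio of the greedy rule is bounded \emph{if and only if} $d\ne2$. Behind this is a power law for the edge lengths, with tail exponent $d/2$, whose mean diverges logarithmically in the plane. For the two stable models we prove the corresponding upper bound in all dimensions. This determines their critical moment for $d\le2$, but not for $d\ge3$.

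Our framework is the one Jacob and M\"orters~\cite{JM} developed for spatial preferential attachment networks. Space is expanded and the arrival times are compressed into the unit interval. The neighborhood of a typical point then converges to a picture built from Poisson processes, and a weak law of large numbers, of the kind introduced by Penrose and Yukich~\cite{PY}, turns this into global information. Here the rescaling has a second use, as it converts a change in the number of servers into a change of time. Two further ingredients are needed. The first is an exponential bound on empty regions. It starts from the fact, familiar from the hybrid arguments of Gupta and Lewi~\cite{GL} and of~\cite{BFP}, that one additional server changes the set of free servers by one point. The second is that this point moves as a martingale, which we deduce from an identity of Sibson~\cite{Sib} for Voronoi cells.

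Section~\ref{s:model} defines the model and Section~\ref{s:results} states the theorems. The general tools are developed in Section~\ref{s:methods} and applied in Section~\ref{s:proofs}. Section~\ref{s:variants} treats a variant and lists what remains open.

\section{The model}\label{s:model}

Let $d\ge1$ and let $\T^d=\R^d/\Z^d$ carry its Euclidean distance, written $\dist$. The \emph{servers} $X_1,X_2,\dots$ and the \emph{customers} $Z_1,Z_2,\dots$ are independent uniform points of $\T^d$.

\subsection*{Matching rule}
Start with $S_{n,0}=\{X_1,\dots,X_n\}$. For $0\le k<n$, join the customer $Z_{k+1}$ by an edge to the nearest point of $S_{n,k}$, and remove this point to obtain $S_{n,k+1}$.

\medskip
Ties have probability zero and are broken by the labels. We use the following terms.
\begin{enumerate}
\item[(1)] The points of $S_{n,k}$ are the \emph{free} servers. Their number is always denoted by $m=n-k$.
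\item[(2)] The length of the next edge is $D_{n,k}=\dist(Z_{k+1},S_{n,k})$, and the \emph{total cost} is $G_n=\sum_{k<n}D_{n,k}$.
\item[(3)] The same points can be regarded as points of the cube $[0,1]^d$. Applying the rule with the Euclidean distance of the cube defines $S^\square_{n,k}$, $D^\square_{n,k}$ and $G_n^\square$.
\item[(4)] The least total length of a perfect matching between the first $n$ servers and the first $n$ customers in the cube is $\mathrm{OPT}_n$. The \emph{competitive ratio} is $\E G_n^\square/\E\,\mathrm{OPT}_n$.
\end{enumerate}

We write $|B|$ for the volume of a set, $\#A$ for cardinality, and $\omega_d$ for the volume of the unit ball. The positive constants $c,C$ depend only on $d$ and may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. It is classical, see Ajtai, Koml\'os and Tusn\'ady~\cite{AKT} and the account in~\cite{BL}, that for $n\ge2$
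\begin{equation}\label{e:opt}
\E\,\mathrm{OPT}_n\asymp
\begin{cases}\sqrt n,&d=1,\\ \sqrt{n\log n},&d=2,\\ n^{1-1/d},&d\ge3.\end{cases}
\end{equation}

\section{Main results}\label{s:results}

\subsection{Total cost}

\begin{theorem}\label{t:cost}
For $n\ge2$,
\[
\E G_n\asymp\E G_n^\square\asymp a_d(n):=
\begin{cases}\sqrt n,&d=1,\\ \sqrt n\,\log n,&d=2,\\ n^{1-1/d},&d\ge3.\end{cases}
\]
Hence the competitive ratio is bounded if $d\ne2$, and is of order $\sqrt{\log n}$ if $d=2$.
\end{theorem}

\begin{rem}
For the unit interval this is a result of~\cite{BFP}, which we recover by a different argument.
\end{rem}

\subsection{The cost of a single match}

When $m$ servers are free, the relevant length scale is
\[
\rho(n,m)=\min\bigl\{1,(n/m^2)^{1/d}\bigr\}.
\]
For $m\ll n$ this is much larger than the spacing $m^{-1/d}$ of $m$ uniform points, provided $m$ is large.

\begin{theorem}\label{t:single}
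Let $0\le k<n$.
\begin{enumerate}
\item[(1)] For every Borel set $B\subset\T^d$,
\[
\P\{S_{n,k}\cap B=\varnothing\}\le4\exp\bigl(-|B|(\sqrt n-\sqrt k)^2\bigr).
\]
In particular, $\E D_{n,k}^p\le C_p\,\rho(n,m)^p$ for every $p>0$.
\item[(2)] If $d\le3$, then $\P\{D_{n,k}\ge c\rho(n,m)\}\ge c$.
\item[(3)] Let $d$ be arbitrary. If $n\to\infty$ and $k/n\to t\in(0,1)$, then $n^{1/d}D_{n,k}$ converges in total variation to a random variable $R_t$, which satisfies
\[
\P\{R_t>r\}\le4e^{-\omega_dr^d(1-\sqrt t)^2}
\qquad\text{and}\qquad
\P\{R_t\ge c(1-t)^{-2/d}\}\ge c.
\]
\end{enumerate}
\end{theorem}

The scale $\rho$ has the following informal explanation. In a region of volume $v$, the difference between the numbers of servers and customers has mean $mv$ and fluctuations of order $\sqrt{nv}$. The fluctuations dominate when $v<n/m^2$, so regions of this size should often be exhausted. The same mechanism governs two-type annihilating random walks, see Bramson and Lebowitz~\cite{BrL}. To prove the upper bound we must show that the greedy rule does not amplify the fluctuations. To prove the lower bound we must show that it does not even them out through long chains of short edges.

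\subsection{Edge length distribution}

Define the rescaled empirical edge length distribution on the torus by
\[
\lambda_n=\frac1n\sum_{k=0}^{n-1}\delta_{n^{1/d}D_{n,k}},
\]
and write $\langle\lambda_n,g\rangle$ for the integral of $g$ with respect to it.

\begin{theorem}\label{t:edge}
The probability measure $\lambda=\int_0^1\P\{R_t\in\cdot\}\dd t$ has the following properties.
\begin{enumerate}
\item[(1)] If $g$ is measurable and $g(x)/(1+x^p)$ is bounded for some $0<p<d/2$, then $\langle\lambda_n,g\rangle\to\langle\lambda,g\rangle$ in $L^1$.
\item[(2)] For $K\ge1$ we have $\lambda((K,\infty))\asymp K^{-d/2}$.
\end{enumerate}
In particular, if $d\ge3$, then $G_n/n^{1-1/d}$ converges in $L^1$ to the positive and finite constant $\int_0^1\E R_t\dd t$.
\end{theorem}

\subsection{Stable matching and stable allocation}

Consider independent Poisson processes of red and blue points in $\R^d$, both of intensity one. A partial matching of red to blue points is \emph{stable} if no red point and blue point are strictly closer to each other than to their partners. Here an unmatched point has its partner at infinite distance. Almost surely there is a unique stable partial matching, and it is perfect~\cite{HPPS}. The typical distance $\ell$ is defined by letting $\P\{\ell>r\}$ be the expected number of red points in the unit cube whose partner is further away than $r$.

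Next consider a Poisson process of intensity one, whose points are called \emph{centers}. An \emph{allocation} gives the centers disjoint territories of volume at most one, and a center is \emph{sated} if its territory has volume one. A site $z\in\R^d$ \emph{desires} a center if $z$ is unclaimed or is closer to that center than to its own. A center \emph{covets} $z$ if it is unsated or owns a site further away than $z$. The allocation is \emph{stable} if, after discarding a null set of sites, no site desires a center that covets it. Almost surely there is a stable allocation, it is unique up to null sets, and almost every site is claimed~\cite{HHP1}. In this model $\P\{\ell>r\}$ is the expected volume of the set of sites in the unit cube whose center is further away than $r$.

\begin{theorem}\label{t:stable}
In both models, for all $d\ge1$ and $r>0$,
\[
\P\{\ell>r\}\le(2\omega_d)^{-1/2}\,(2/r)^{d/2}.
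\]
\end{theorem}

\begin{rem}
In both models it is known that $\E\ell^{d/2}=\infty$ for $d\le2$, and that $\E\ell^d=\infty$ for all $d$, see~\cite{HPPS,HHP2}. So for $d\le2$ and $p>0$, the moment $\E\ell^p$ is finite if and only if $p<d/2$. For $d\ge3$ the mean distance is finite, and the critical moment lies in $[d/2,d]$. For the matching on the line, the order $r^{-1/2}$ was already obtained in~\cite{HPPS}.
\end{rem}

\section{Methods of proof}\label{s:methods}

Throughout this section we work on the torus. A customer who finds no free server leaves unmatched.

\subsection{The effect of a single point}

\begin{lemma}\label{l:one}
Let $A\subset A'$ be finite sets of servers, and serve the same customer from both. Then the inclusion is preserved and $\#(A'\setminus A)$ does not increase. Consequently, adding one server, or deleting one customer anywhere in the order of arrival, enlarges the final set of free servers by at most one point.
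\end{lemma}

\begin{proof}
If the server chosen from $A'$ lies in $A$, it is removed from both sets. Otherwise $A'$ loses a point outside $A$, and $A$ loses at most one point. The last claim follows by induction over the subsequent customers.
\end{proof}

\begin{lemma}\label{l:var}
Let $k<n$, let $B$ be a Borel set and put $N=\#(S_{n,k}\cap B)$. Then
\[
\E N=m|B|\qquad\text{and}\qquad\Var N\le2n|B|.
\]
\end{lemma}

\begin{proof}
The mean is given by translation invariance. Let $N_i$ be the value of $N$ after deleting the $i$th of the $n+k$ points involved. By Lemma~\ref{l:one} the deletion changes the free set by exactly one point, and by translation invariance this point is uniform on $\T^d$. Hence $\E(N-N_i)^2=|B|$. As $N_i$ does not depend on the $i$th point, the Efron--Stein inequality \cite[Theorem~3.1]{BLM} gives $\Var N\le\sum_i\E(N-N_i)^2=(n+k)|B|$.
\end{proof}

\subsection{A bound on empty regions}

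We compare an exponential moment with a first moment taken at slightly different intensities. The first moment is known from translation invariance.

\begin{prop}\label{p:hole}
For $0\le k<n$ and every Borel set $B$,
\[
\P\{S_{n,k}\cap B=\varnothing\}\le4\exp\bigl(-|B|(\sqrt n-\sqrt k)^2\bigr).
\]
\end{prop}

\begin{proof}
The case $k=0$ is immediate. For $k\ge1$ define $s>0$ by $e^s=\sqrt{n/k}$, and choose an integer $J$ so large that
\[
p=\frac nJ,\qquad q=\frac kJ,\qquad p'=p\,\frac{1-e^{-s}}s,\qquad q'=q\,\frac{e^s-1}s
\]
are all less than one. Take $J$ server slots and $J$ customer slots. Under $\P_{p,q}$ each server slot is filled with probability $p$, and each customer slot with probability $q$, by a uniform point, all independently. Serve the customers in the order of their slots, and let $N$ be the final number of free servers in $B$.

Call a bounded function $F$ of the slots \emph{admissible} if filling an empty server slot always raises it by an amount in $[0,1]$, and filling an empty customer slot always lowers it by an amount in $[0,1]$. By Lemma~\ref{l:one}, $N$ is admissible.

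Let $F$ be admissible and fix all slots but one. Write $F_0$ for the value of $F$ when this slot is empty, and $h(x)\in[0,1]$ for the size of the change when it is filled at $x$. Convexity gives $e^{\pm sh}-1\le h(e^{\pm s}-1)$. Averaging over a server slot, we get
\[
\E_pe^{-sF}=e^{-sF_0}\Bigl(1+p\int(e^{-sh}-1)\Bigr)
\le\exp\Bigl(-sF_0-sp'\int h\Bigr)=e^{-s\E_{p'}F},
\]
and for a customer slot
\[
\E_qe^{-sF}=e^{-sF_0}\Bigl(1+q\int(e^{sh}-1)\Bigr)
\le\exp\Bigl(-sF_0+sq'\int h\Bigr)=e^{-s\E_{q'}F}.
\]
The average of $F$ over one slot is an admissible function of the others. We can therefore treat the slots one after another, and obtain
\[
\E_{p,q}e^{-sN}\le\exp(-s\E_{p',q'}N).
\]
The total number of free servers is at least the number of servers minus the number of customers. So $\E_{p',q'}N\ge|B|J(p'-q')$, by translation invariance. Since $sJ(p'-q')=(\sqrt n-\sqrt k)^2$, it follows that
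\[
\P_{p,q}\{N=0\}\le\exp\bigl(-|B|(\sqrt n-\sqrt k)^2\bigr).
\]

If the mean of a binomial law is an integer, it is also a median~\cite{KB}. Hence, with probability at least $1/4$, there are at most $n$ servers and at least $k$ customers. Given any such pair of numbers, Lemma~\ref{l:one} shows that $N=0$ has probability at least $\P\{S_{n,k}\cap B=\varnothing\}$.
\end{proof}

A ball in $\T^d$ of radius $r\le\sqrt d/2$ has volume at least $cr^d$, and $(\sqrt n-\sqrt k)^2\ge m^2/(4n)$. As $Z_{k+1}$ is independent of $S_{n,k}$ and $D_{n,k}\le\sqrt d/2$, we conclude that
\begin{equation}\label{e:tail}
\P\{D_{n,k}>r\}\le4\exp(-cr^dm^2/n)\qquad\text{for all }r>0.
\end{equation}
We will also use that $D_{n,k}$ is stochastically increasing in $k$, because the sets $S_{n,k}$ decrease.

\subsection{The rescaled picture}

Following~\cite{JM}, we expand the torus to side length $L=n^{1/d}$ and place the arrivals in the time interval $(0,1)$. In the limit the servers form a Poisson process on $\R^d$, and the customers an independent Poisson process on $\R^d\times(0,1)$, both of intensity one.

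\begin{prop}\label{p:local}
For each $t\in(0,1)$ there is a random variable $R_t$ such that $LD_{n,k}\to R_t$ in total variation whenever $k/n\to t$. If also $k'/n\to t'\in(t,1)$, then the law of $(LD_{n,k},LD_{n,k'})$ converges in total variation to the product of the laws of $R_t$ and $R_{t'}$.
\end{prop}

\begin{proof}
Distances in this proof are measured in the expanded torus.

\emph{Truncation.} Fix $K>0$ and modify the rule so that a customer with no free server within distance $K$ leaves unmatched. Let $S^K_{n,k}$ be the resulting free set, and let $D^K_{n,k}$ be the minimum of $K$ and the distance from $Z_{k+1}$ to this set. As in Lemma~\ref{l:one}, we have $S_{n,k}\subset S^K_{n,k}$. The number of additional points is the number of customers who have left, which is at most $\#\{j<k:LD_{n,j}>K\}$.

If $LD_{n,k}\ne D^K_{n,k}$, then either $LD_{n,k}>K$, or $Z_{k+1}$ is within distance $K$ of an additional point. By monotonicity in $k$, this has probability at most $(1+\omega_dK^d)\P\{LD_{n,k}>K\}$. Proposition~\ref{p:hole} now gives
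\begin{equation}\label{e:trunc}
\limsup_{n\to\infty}\P\{LD_{n,k}\ne D^K_{n,k}\}\le4(1+\omega_dK^d)\,e^{-\omega_dK^d(1-\sqrt t)^2},
\end{equation}
and the right-hand side tends to zero as $K\to\infty$.

\emph{Locality.} Here we count chains, as is usual for random sequential adsorption~\cite{Pen}. A \emph{chain} is a sequence of customers with decreasing arrival times and steps of length at most $2K$. Under the truncated rule, the outcome for a customer is determined by the customers on the chains starting from it, together with the servers within distance $K$ of these.

In the infinite picture, add a customer at the origin at time $t$. The expected number of chains of $j$ steps starting from it is at most $(\omega_d(2K)^d)^j/j!$. So almost surely there are only finitely many chains, and the truncated distance $R_t^K$ of this customer is well defined. Whether a chain of $j$ steps exists can be seen in the ball of radius $2Kj$ about the customer. If there is none, the configuration in this ball determines the outcome, both in the infinite picture and on a large torus.

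\emph{Convergence.} Give the first $k$ customers the order statistics of $k$ uniform times in $(0,t)$, and give $Z_{k+1}$ the time $t$. Seen from $Z_{k+1}$, the servers and earlier customers in a ball of fixed radius converge in total variation to the Poisson processes above. By locality, $D^K_{n,k}\to R_t^K$ in total variation.

For the pair, give in addition $Z_{k+2},\dots,Z_{k'}$ ordered uniform times in $(t,t')$, and $Z_{k'+1}$ the time $t'$. Balls of fixed radius about $Z_{k+1}$ and $Z_{k'+1}$ are disjoint with probability tending to one, and the configurations in them converge jointly to independent Poisson configurations. Hence the law of $(D^K_{n,k},D^K_{n,k'})$ converges to the product of the laws of $R^K_t$ and $R^K_{t'}$.

By~\eqref{e:trunc}, the laws of $R_t^K$ are Cauchy in total variation as $K\to\infty$. Let $R_t$ have the limiting law. Both claims follow by using~\eqref{e:trunc} once more.
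\end{proof}

\subsection{A weak law of large numbers}

The next statement is the analogue of the weak laws in~\cite{JM,PY}, and is likewise proved by computing two moments and truncating.

\begin{prop}\label{p:lln}
If $g$ is measurable and $g(x)/(1+x^p)$ is bounded for some $0<p<d/2$, then $\langle\lambda_n,g\rangle\to\langle\lambda,g\rangle$ in $L^1$. Moreover, $\lambda((K,\infty))\le CK^{-d/2}$.
\end{prop}

\begin{proof}
We have $\langle\lambda_n,g\rangle=\int_0^1g(LD_{n,\lfloor tn\rfloor})\dd t$. If $g$ is bounded, Proposition~\ref{p:local} and dominated convergence show that the first and second moments of this integral converge to $\langle\lambda,g\rangle$ and $\langle\lambda,g\rangle^2$. This gives convergence in $L^2$. Next, by~\eqref{e:tail},
\[
\E\lambda_n((K,\infty))\le\frac4n\sum_{m=1}^n\exp(-cK^dm^2/n^2)\le CK^{-d/2},
\]
and the same bound follows for $\lambda$. For general $g$, the contribution of $(K,\infty)$ to $\E\langle\lambda_n,|g|\rangle$ and to $\langle\lambda,|g|\rangle$ is therefore $O(K^{p-d/2})$, uniformly in $n$. Let $K\to\infty$.
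\end{proof}

\subsection{The path of an additional server}

For a finite nonempty set $S\subset\T^d$ and for $j<n$, put
\[
H(S)=\int_{\T^d}\dist(z,S)^2\dd z,\qquad e(n,j)=\E H(S_{n,j})=\E D_{n,j}^2.
\]
The first assertion of the following lemma is the periodic form of Sibson's identity~\cite{Sib}.

\begin{lemma}\label{l:sibson}
Let $S\subset\T^d\setminus\{0\}$ be finite and nonempty. For $z\in\Omega=[-\frac12,\frac12]^d$, let $\pi(z)\in\R^d$ be the point nearest to $z$ in the periodic lift of $S$. Let $V=\{z\in\Omega:|z|<|z-\pi(z)|\}$. Then
\[
\int_V\pi(z)\dd z=0\qquad\text{and}\qquad\int_V|\pi(z)|^2\dd z\le(d+1)\bigl(H(S)-H(S\cup\{0\})\bigr).
\]
\end{lemma}

\begin{proof}
Consider the Lipschitz function
\[
f(z)=\bigl(|z-\pi(z)|^2-|z|^2\bigr)_+=\bigl(|\pi(z)|^2-2z\cdot\pi(z)\bigr)_+,\qquad z\in\Omega.
\]
Its integral is $H(S)-H(S\cup\{0\})$, and $\nabla f=-2\pi\one_V$ almost everywhere. It takes equal values at corresponding points of opposite faces of $\Omega$. Hence $\int_\Omega\nabla f=0$, which is the first claim.

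On $V$ we have $|\pi|^2=f-z\cdot\nabla f$ almost everywhere. The divergence theorem gives
\[
\int_V|\pi|^2=\int_\Omega(f-z\cdot\nabla f)=(d+1)\int_\Omega f-\frac12\int_{\partial\Omega}f,
\]
and the second claim follows because $f\ge0$.
\end{proof}

By Lemma~\ref{l:one}, for $0\le j\le n$ there is a point $Y_j$ with $S_{n+1,j}=S_{n,j}\cup\{Y_j\}$. It starts at $Y_0=X_{n+1}$.

\begin{lemma}\label{l:mart}
For $k\le n$,
\[
\E\dist(Y_k,X_{n+1})^2\le(d+1)\sum_{j<k}\bigl(e(n,j)-e(n+1,j)\bigr).
\]
\end{lemma}

\begin{proof}
Condition on the servers and the first $j$ customers. Apply Lemma~\ref{l:sibson} to $S=S_{n,j}-Y_j$, and represent $Z_{j+1}-Y_j$ by a uniform point $z\in\Omega$. If $z\notin V$, both systems use the same server and $Y_{j+1}=Y_j$. If $z\in V$, the larger system uses $Y_j$. The smaller one uses $Y_j+\pi(z)$, which becomes the new additional point.

Thus $Y_{j+1}=Y_j+\xi_j$ modulo $\Z^d$, with $\xi_j=\pi(z)\one_V(z)$. The conditional mean of $\xi_j$ is zero, and its conditional second moment is at most $(d+1)(H(S_{n,j})-H(S_{n+1,j}))$. So the $\xi_j$ are orthogonal, and it remains to note that $\dist(Y_k,Y_0)\le|\sum_{j<k}\xi_j|$.
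\end{proof}

We now show that the additional point has to travel far. If it did not, the number of free servers in a small cube would follow the fluctuations of the initial number of servers there. A nonnegative variable with small mean cannot do this.

\begin{prop}\label{p:lower}
There is $c_0\in(0,1)$, depending only on $d$, such that for $\sqrt n\le m\le c_0n$ and $k=n-m$,
\begin{equation}\label{e:lower}
\sum_{j<k}\bigl(e(n,j)-e(n+m,j)\bigr)\ge c\,m\,(n/m^2)^{2/d}.
\end{equation}
\end{prop}

\begin{proof}
Denote the left-hand side by $\Sigma$. Sum Lemma~\ref{l:mart} over the server numbers $n,\dots,n+m-1$. The sum telescopes, so there is $\nu\in\{n+1,\dots,n+m\}$ for which the single point $Y$ of $S_{\nu,k}\setminus S_{\nu-1,k}$ satisfies
\begin{equation}\label{e:sigma}
\sigma^2:=\E\dist(Y,X_\nu)^2\le(d+1)\Sigma/m.
\end{equation}
Put $r=\max\{4\sqrt d\,\sigma,n^{-1/d}\}$. We claim that
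\begin{equation}\label{e:claim}
r^d\ge c_1n/m^2,\qquad\text{where }c_1=\min\{4^{-d},1/800\}.
\end{equation}
This is clear if $r>1/4$. Otherwise let $B$ be a cube of side $r$, so that $|B|\le1/4$, and set
\[
N=\#(S_{\nu,k}\cap B),\qquad M=\#(S_{\nu,0}\cap B),\qquad v=\E M=\nu|B|\ge1.
\]

\emph{A lower bound on the covariance.} The servers are exchangeable, and $N-\one\{Y\in B\}$ is independent of $X_\nu$. Therefore
\[
\Cov(N,M)=\nu\Cov(N,\one\{X_\nu\in B\})=\nu\bigl(\P\{X_\nu\in B,\,Y\in B\}-|B|^2\bigr).
\]
By translation invariance, $Y-X_\nu$ is independent of $X_\nu$. Hence $\P\{X_\nu\in B,\,Y\notin B\}\le r^{d-1}\sqrt d\,\sigma\le|B|/4$, and we get $\Cov(N,M)\ge v/2$.

\emph{An upper bound on the covariance.} Write $\E N=a\sqrt v$. Lemma~\ref{l:var} gives $\E N^2\le(a^2+2)v$, and the binomial variable $M$ satisfies $\E(M-v)^4\le v+3v^2\le4v^2$. As $N\ge0$, H\"older's inequality yields
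\[
\Cov(N,M)\le\E\bigl[N|M-v|\bigr]\le(\E N)^{1/2}(\E N^2)^{1/4}\bigl(\E(M-v)^4\bigr)^{1/4}\le\bigl(4a^2(a^2+2)\bigr)^{1/4}v.
\]

The two bounds give $a^2(a^2+2)\ge1/64$, and so $a^2\ge1/200$. On the other hand, $a^2=(\nu-k)^2|B|/\nu\le4m^2r^d/n$. This proves~\eqref{e:claim}.

Take $c_0=\sqrt{c_1}/2$. Then~\eqref{e:claim} forces $r^d>1/n$, so that $r=4\sqrt d\,\sigma$. Now~\eqref{e:sigma} and~\eqref{e:claim} give~\eqref{e:lower}.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{The cost of a single match}

\begin{proof}[Proof of Theorem~\ref{t:single}]
Part (1) follows from Proposition~\ref{p:hole} and~\eqref{e:tail}. For the other parts we also need the elementary bound
\begin{equation}\label{e:trivial}
\P\{D_{n,k}\le r\}\le n\omega_dr^d.
\end{equation}

\emph{Part} (2). Let $d\le3$ and write $\rho=\rho(n,m)$. Suppose first that $\sqrt n\le m\le c_0n$. Proposition~\ref{p:lower} gives $\sum_{j<k}e(n,j)\ge cm\rho^2$. Since $4/d>1$, part (1) shows that for an integer $A\ge1$ the terms with $n-j>Am$ contribute at most
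\[
C\sum_{i>Am}(n/i^2)^{2/d}\le CA^{1-4/d}m\rho^2.
\]
Fix $A$ so large that this is at most half of the lower bound. There are at most $Am$ other terms, each at most $e(n,k)$. Hence $\E D_{n,k}^2\ge c\rho^2$. As $\E D_{n,k}^4\le C\rho^4$, the Paley--Zygmund inequality gives the claim.

For $m>c_0n$ the claim follows from~\eqref{e:trivial}. For $m<\sqrt n$ it follows from the case $m=\lceil\sqrt n\rceil$, by monotonicity in $k$.

\emph{Part} (3). The convergence is Proposition~\ref{p:local}, and the upper bound follows from part~(1). For $d=1$ the lower bound follows from part (2), and for $1-t\ge c_0$ it follows from~\eqref{e:trivial}. So let $d\ge2$ and $\delta:=1-t<c_0$.

Put $e(u)=\E R_u^2$, which is nondecreasing in $u$. By~\eqref{e:tail} and Proposition~\ref{p:local}, $n^{2/d}e(n,\lfloor un\rfloor)\to e(u)$, boundedly for $u\in(0,t]$. Let $m=\lfloor\delta n\rfloor$. The system with $n+m$ servers has the same limiting picture, with different units of space and time, so that
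\[
n^{2/d}e(n+m,\lfloor un\rfloor)\longrightarrow(1+\delta)^{-2/d}\,e\Bigl(\frac u{1+\delta}\Bigr).
\]
Multiply~\eqref{e:lower} by $n^{2/d-1}$ and let $n\to\infty$. We obtain
\[
c\,\delta^{1-4/d}\le\int_0^te(u)\dd u-(1+\delta)^{1-2/d}\int_0^{t/(1+\delta)}e(u)\dd u
\le\int_{t/(1+\delta)}^te(u)\dd u\le\delta\,e(t).
\]
Thus $\E R_t^2\ge c\delta^{-4/d}$. The upper bound on the tail gives $\E R_t^4\le C\delta^{-8/d}$, and the Paley--Zygmund inequality completes the proof.
\end{proof}

\subsection{Empirical edge length distribution}

\begin{proof}[Proof of Theorem~\ref{t:edge}]
Part (1) and the upper bound in part (2) are Proposition~\ref{p:lln}. By Theorem~\ref{t:single}(3) we have $\P\{R_t>K\}\ge c$ whenever $1-t<cK^{-d/2}$, and integration over $t$ gives the lower bound. For $d\ge3$ we may take $g(x)=x$, for which $\langle\lambda_n,g\rangle=G_n/n^{1-1/d}$.
\end{proof}

\subsection{Total cost}

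We pass from the torus to the cube by running both rules on the same points. An edge of the torus matching \emph{wraps} if the shortest segment from the customer to the server leaves $[0,1]^d$. Let $W$ be the number of wrapping edges.

\begin{lemma}\label{l:wrap}
We have $\E W\le\sqrt d\,\E G_n$ and, almost surely, for all $k$,
\[
\#(S_{n,k}\setminus S^\square_{n,k})=\#(S^\square_{n,k}\setminus S_{n,k})\le W.
\]
\end{lemma}

\begin{proof}
By translation invariance, the displacement vector $w$ of an edge is independent of the position of its customer. Given $w$, the edge wraps with probability at most $\sum_i|w_i|\le\sqrt d\,|w|$. This proves the first claim.

The two free sets have the same size, so the two differences do too. In one step, let $y$ be the server used on the torus and $y'$ the one used in the cube. The only point that can enter $S\setminus S^\square$ is $y'$, and it does so only if $y'\in S$ and $y'\ne y$. Suppose this happens at an edge that does not wrap. Then $y$ is closer to the customer than $y'$ in the cube as well, so $y\notin S^\square$. Hence $y$ leaves $S\setminus S^\square$ in the same step. The size of the difference can therefore increase only at wrapping edges, and then by at most one.
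\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cost}]
\emph{The torus.} We have $\sum_{m=1}^n\rho(n,m)\asymp a_d(n)$. So Theorem~\ref{t:single} gives the upper bound for all $d$, and the lower bound for $d\le2$. For $d\ge3$ the lower bound follows from~\eqref{e:trivial}. In particular $\E W\le Ca_d(n)$.

\emph{Upper bound in the cube.} Let $r$ range over $\frac12,\frac14,\dots$, and let $U_{k,r}$ be the total volume of the dyadic cubes of side $r$ that contain no point of $S^\square_{n,k}$. Then $\P\{D^\square_{n,k}>\sqrt d\,r\}\le\E U_{k,r}$, and so
\[
\E G_n^\square\le\sqrt d\sum_rr\sum_{k<n}\E U_{k,r}.
\]
A cube counted in $U_{k,r}$ either has fewer than $mr^d/2$ points of $S_{n,k}$, or has at least $mr^d/2$ points of $S_{n,k}\setminus S^\square_{n,k}$.

By Lemma~\ref{l:var} and Chebyshev's inequality, the cubes of the first kind have expected total volume at most $\min\{1,8n/(m^2r^d)\}$. The sum of this over $1\le m\le n$ is at most $C\min\{n,\sqrt n\,r^{-d/2}\}$.

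By Lemma~\ref{l:wrap}, cubes of the second kind exist only if $m\le2Wr^{-d}$, and their total volume is at most $\min\{1,2W/m\}$. The sum over $m$ is at most $2W(1+d\log(1/r))$. Altogether,
\[
\E G_n^\square\le C\sum_r\min\{nr,\sqrt n\,r^{1-d/2}\}+C\,\E W\le Ca_d(n).
\]

\emph{Lower bound in the cube.} For $d\ne2$ use $G_n^\square\ge\mathrm{OPT}_n$ and~\eqref{e:opt}. Let $d=2$. If $D^\square_{n,k}<r\le D_{n,k}$, then $Z_{k+1}$ is within distance $r$ of $S^\square_{n,k}\setminus S_{n,k}$, a set that is independent of $Z_{k+1}$. Hence
\[
\P\{D^\square_{n,k}\ge r\}\ge\P\{D_{n,k}\ge r\}-\omega_2r^2\,\E W.
\]
Take $n^{4/5}\le m\le n$ and $r=c\sqrt n/m$, with $c$ from Theorem~\ref{t:single}(2). The first term on the right is at least $c$, and the second is $O(n^{-1/10}\log n)$. So for large $n$ we have $\E D^\square_{n,k}\ge c\sqrt n/m$ throughout this range, and summing gives $\E G_n^\square\ge c\sqrt n\log n$. The finitely many remaining $n$ affect only the constant.

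The statement on the competitive ratio now follows from~\eqref{e:opt}.
\end{proof}

\subsection{Stable matching and stable allocation}

We adapt the argument of Lemma~\ref{l:var}. Restrict the Poisson processes to $[-L/2,L/2)^d$, regarded as a torus, where $L>2r$ is an integer. On this torus we use the usual greedy constructions, with distance in the role of time.

For the matching, inspect the red--blue pairs in order of increasing distance, and match a pair if both of its points are free. Let $Q^+$ and $Q^-$ be the counting measures of the free red and blue points after all pairs at distance at most $r$ have been inspected.

For the allocation, grow a ball at unit speed about each center $x$. The center claims the sites that its ball reaches first, and the ball stops at the time $r_x\le\infty$ when $x$ becomes sated. Up to a null set, a site $z$ thus belongs to the nearest center $x$ with $\dist(z,x)\le r_x$, if there is one. Let $Q^+$ put on each center the volume it still lacks at time $r$, and let $Q^-$ be Lebesgue measure on the set of sites unclaimed at time $r$.

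In both cases put $Q=Q^+-Q^-$. The next lemma is a form of the known monotonicity of these models, compare~\cite{HHP1,HPPS}.

\begin{lemma}\label{l:charge}
Adding a red point or a center increases $Q$ by a probability measure. Adding a blue point decreases $Q$ by a probability measure.
\end{lemma}

\begin{proof}
Add a red point, and run both matchings through the same list of pairs. At every stage, the new system differs from the old one either by one extra free red point or by one missing free blue point. Indeed, the systems act differently only on a pair that consists of this point and a free point of the other color. That pair is matched in just one system, and its other point becomes the discrepancy. The case of a blue point is symmetric.

Now add a center, and write $r'_x$ for the new stopping times. Suppose that $r'_x<r_x$ for some old center, and choose such an $x$ with $r'_x$ minimal. Up to time $r'_x$, every old ball is at least as large in the new system as in the old one. So every site claimed by $x$ by this time in the new system is also claimed by $x$ in the old one. Then $x$ is sated at time $r'_x$ in the old system, a contradiction.

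Hence $r'_x\ge r_x$ for all old centers, and $Q^-$ decreases. A center that was unsated at time $r$ now holds a subset of its old territory, so $Q^+$ increases. Finally, the total mass of $Q$ is the number of centers minus $L^d$, and this increases by one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
\emph{The bound on the torus.} The total mass of $Q$ has mean zero. By translation invariance, $\E Q^+$ and $\E Q^-$ are therefore the same multiple $p_L$ of Lebesgue measure.

Let $B$ be a ball of diameter $r$. It cannot contain free points of both colors, nor both an unsated center and an unclaimed site. Hence one of $Q^+(B)$ and $Q^-(B)$ vanishes, and
\[
2p_L|B|=\E|Q(B)|\le\sqrt{\Var Q(B)}.
\]
The Poincar\'e inequality \cite[Theorem~18.7]{LP} states that a square-integrable function $F$ of a Poisson process $\eta$ with intensity measure $\mu$ satisfies
\[
\Var F(\eta)\le\int\E\bigl(F(\eta+\delta_x)-F(\eta)\bigr)^2\mu(\mathrm dx).
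\]
Let $\kappa_x$ be the probability measure of Lemma~\ref{l:charge} for a point of a given type added at $x$. By translation invariance,
\[
\int\E\bigl[\kappa_x(B)^2\bigr]\dd x\le\int\E\kappa_x(B)\dd x=\int\E\kappa_0(B-x)\dd x=|B|.
\]
There are at most two types, so $\Var Q(B)\le2|B|$. It follows that
\[
p_L\le(2|B|)^{-1/2}=(2\omega_d)^{-1/2}(2/r)^{d/2}.
\]
It remains to show that $\P\{\ell>r\}\le\liminf_{L\to\infty}p_L$.

\emph{The limit for the matching.} Run the torus construction to its end, which gives a stable partial matching. Fix a realization of the Poisson processes. Every sequence $L\to\infty$ has a subsequence along which, for each point, either the partner is eventually constant or the distance to it tends to infinity. The limit is a stable partial matching in $\R^d$, and so is the unique one. Thus the matching distance of each point converges, and Fatou's lemma gives the claim.

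\emph{The limit for the allocation.} Every sequence $L\to\infty$ has a subsequence along which all the stopping times converge, to limits $\bar r_x\in[0,\infty]$. Discard the null set of sites that are equidistant from two centers, or at distance exactly $r$ or $\bar r_x$ from a center $x$. Assign each remaining site $z$ to the nearest center with $|z-x|<\bar r_x$, if there is one. Along the subsequence, $z$ eventually has this center on the torus. If there is none, the distance from $z$ to its center on the torus tends to infinity.

By Fatou's lemma each limiting territory has volume at most one. By dominated convergence it has volume one if $\bar r_x<\infty$. If $z$ desires $x$, then $|z-x|>\bar r_x$, so $x$ is sated and owns no site further away than $z$. The limit is therefore stable, and agrees almost everywhere with the unique stable allocation. Consequently $Q^-([0,1]^d)$ converges almost surely to the volume of the set of sites in $[0,1]^d$ whose center is further away than $r$. Taking expectations completes the proof.
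\end{proof}

\section{Variants of the model}\label{s:variants}

\subsection{Excess supply}

Suppose that only $n-m$ customers arrive on the torus, where $\sqrt n\le m\le n/2$. Summing the bounds of Theorem~\ref{t:single} and~\eqref{e:trivial} shows that the expected total cost is of order
\[
n/m\quad(d=1),\qquad\sqrt n\,\log(n/m)\quad(d=2),\qquad n^{1-1/d}\quad(d\ge3).
\]
In the plane, the average edge length is thus of the nearest-neighbor order $n^{-1/2}$ precisely when the surplus is a positive fraction of the supply. For $d\ge3$ no surplus is needed.

\subsection{Further remarks and problems}

For $d\ge4$ we have proved the lower bound on a single edge only in the limit $k/n\to t<1$, and not uniformly in $k$. The law of large numbers for the total cost is proved on the torus only, since Lemma~\ref{l:wrap} loses a constant factor. We do not know whether $G_n/(\sqrt n\log n)$ converges when $d=2$.

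For the two stable models, it remains open whether the exponent $d/2$ is sharp when $d\ge3$. What our method lacks there is a counterpart of Lemma~\ref{l:mart}, showing that by time $r$ the effect of an added point has typically moved a distance of order at most~$r$.

\end{document}
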